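\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{frankslemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\def\dist{\operatorname{dist}}
\def\Orb{\operatorname{Orb}}
\def\Int{\operatorname{int}}
\def\Id{\operatorname{Id}}

\title{A short proof of the isotopic Franks' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Le lemme de Franks isotopique de Gourmelon permet de modifier la d\'eriv\'ee d'un diff\'eomorphisme le long d'une orbite p\'eriodique sans d\'eplacer, loin de l'orbite, les vari\'et\'es invariantes fortes locales. Nous en donnons une preuve courte, o\`u la perturbation est d\'efinie par une seule formule.

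\medskip
\noindent{\sc Abstract.}
Gourmelon's isotopic Franks' lemma changes the derivative of a diffeomorphism $f$ along a periodic orbit by following a path of linear cocycles. Away from the orbit, it keeps in place the local strong stable and unstable manifolds whose dimensions persist along the path. We give a short proof, for all these manifolds at once, with no hyperbolicity assumption and with the same bound on the size of the perturbation. The perturbation is given by one formula, $g=\Phi^{-1}\circ f\circ\Psi$, and the new local manifolds are the preimages of the old ones by $\Phi$.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in $C^1$-dynamics have two steps. Periodic orbits, and connections between them, are first produced by the closing lemma of Pugh~\cite{Pu} or the connecting lemma of Hayashi~\cite{Hay}. The derivative along these orbits is then adjusted by linear algebra, and the adjustment is carried back to the diffeomorphism by the following result~\cite{Fr}.

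\begin{frankslemma}[Franks]
Let $\cU$ be a $C^1$-neighbourhood of a diffeomorphism $f$ of a compact manifold. There is $\epsilon>0$ such that every $\epsilon$-perturbation of $Df$ along a periodic orbit is the derivative of some $g\in\cU$ that agrees with $f$ on the orbit and outside a prescribed neighbourhood of it.
\end{frankslemma}

The second step may undo the first, because the invariant manifolds of the orbit may move. Gourmelon~\cite{G1,G2} showed that this can be avoided when the new derivative is reached by a path along which the relevant strong stable and unstable directions persist. Bochi and Bonatti~\cite{BoBo} provide a large supply of such paths, and the result is now a standard way to perturb inside a homoclinic class, see for instance~\cite{Po,BCDG,DGWY}.

Both~\cite{G1} and~\cite{G2} derive the theorem from a proposition that pastes two nearby diffeomorphisms while matching their strong manifolds. In~\cite{G1} this proposition is reduced to the case of a fixed point and proved by induction on the dimensions, each manifold being pushed back into position over a few fundamental domains. The map is then linearized, the path is cut into short pieces, and the corresponding perturbations are rescaled and concatenated. Buzzi, Crovisier and Fisher~\cite[Theorem~3.3]{BCF} have a shorter argument, valid also for conservative maps, for a weaker conclusion: along a hyperbolic path they preserve a given homoclinic relation, by correcting the connecting orbits scale after scale.

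In the proof below no manifold has to be pushed back. We factor the path of derivatives as $A_t=\Phi_t^{-1}A_0\Psi_t$, where $\Phi_t$ and $\Psi_t$ both carry the strong directions of $A_t$ to those of $A_0$. We then let $t$ be a slowly varying function of the distance to the orbit. This turns the two factors into diffeomorphisms $\Phi$ and $\Psi$, and we put
$$g=\Phi^{-1}\circ f\circ\Psi .$$
A local strong manifold of $f$ has the same preimage by $\Phi$ and by $\Psi$, so this preimage is exactly invariant for $g$. There is no induction on dimensions, linearization, subdivision of the path or reduction to a fixed point. The only result we need from dynamics is the strong stable manifold theorem.

Several ingredients are borrowed. Spreading the path over many scales is the principle of Gourmelon's concatenation, and he also works in coordinates that straighten a flag of manifolds. I recall maps of the form $y\mapsto A_{\tau(|y|)}y$ from the work of Bonatti and Shinohara~\cite{BS}, who realize paths of contracting planar cocycles by diffeomorphisms, with the opposite aim of moving the strong stable manifold. The logarithmic cut-off is classical. Following spectral subspaces with a moving frame goes back at least to Kato~\cite{Ka}, and our contraction estimate is the usual one for slowly varying linear systems~\cite{De}. What I have not found in the literature is the two-sided factorization, and the exact invariance that it gives.

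\subsection{Statement of results}

Throughout, $M$ is a Riemannian manifold of dimension $d$ without boundary, and diffeomorphisms are of class $C^1$. A diffeomorphism $g$ is a \emph{$\delta$-perturbation} of $f$ if
$$\dist(f,g)=\sup_{v\in TM,\ |v|=1}\max\bigl\{d_{TM}(Df\,v,Dg\,v),\ d_{TM}(Df^{-1}v,Dg^{-1}v)\bigr\}<\delta ,$$
where $d_{TM}$ is the distance on $TM$ given by the Levi-Civita connection. We only use that $d_{TM}$ is continuous and that $d_{TM}(u,v)\le|u-v|$ for $u,v$ in the same fibre.

Order the eigenvalues of a linear automorphism so that $|\lambda_1|\le\dots\le|\lambda_d|$, and put $\lambda_{d+1}=\infty$. If $|\lambda_i|<\min(|\lambda_{i+1}|,1)$, the spectral subspace of $\lambda_1,\dots,\lambda_i$ is its \emph{$i$-strong stable direction}. Let $P$ be a point of period $p$ for $f$, with orbit $\Orb_P$. When $Df^p(P)$ has such a direction, $W^{i,ss}(P,f)$ denotes the corresponding strong stable manifold of $\Orb_P$. It is an injectively immersed manifold, and its subsets are always given its manifold topology. We write $W^{i,ss}_\varrho(P,f)$ for the set of points that are joined to $\Orb_P$ by a path in $W^{i,ss}(P,f)$ of length less than $\varrho$. The strong unstable directions, and the sets $W^{j,uu}(P,f)$ and $W^{j,uu}_\varrho(P,f)$, are the strong stable ones of the inverse map.

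\begin{theorem}[Gourmelon]\label{t.main}
Let $P$ be a point of period $p$ for a diffeomorphism $f$ of $M$. Let $\cA_t=(A_{1,t},\dots,A_{p,t})$, $t\in[0,1]$, be a continuous path of tuples of isomorphisms $A_{n,t}\colon T_{f^{n-1}(P)}M\to T_{f^n(P)}M$, starting at the derivative of $f$ along $\Orb_P$. Let $I$ (resp.\ $J$) be the set of dimensions in which $A_{p,t}\circ\dots\circ A_{1,t}$ has a strong stable (resp.\ unstable) direction for every $t$. Suppose given
\begin{itemize}
\item a number $\delta$ larger than the radius of the path,
$$R=\max_{n,t}\bigl\{\|A_{n,t}-A_{n,0}\|,\ \|A_{n,t}^{-1}-A_{n,0}^{-1}\|\bigr\},$$
\item a number $\varrho>0$ and compact sets $K_i\subset W^{i,ss}_\varrho(P,f)\setminus\Orb_P$, $i\in I$, and $L_j\subset W^{j,uu}_\varrho(P,f)\setminus\Orb_P$, $j\in J$,
\item a neighbourhood $U$ of $\Orb_P$.
\end{itemize}
Then $f$ has a $\delta$-perturbation $g$ such that
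\begin{enumerate}
\item $g=f$ and $g^{-1}=f^{-1}$ on $\Orb_P$ and outside $U$,
\item the derivative of $g$ along $\Orb_P$ is $\cA_1$,
\item $K_i\subset W^{i,ss}_\varrho(P,g)$ for all $i\in I$, and $L_j\subset W^{j,uu}_\varrho(P,g)$ for all $j\in J$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem~1 of~\cite{G1}, with two conventions made explicit. First, compactness refers to the immersed manifold, as it does in the proof given there, which places $K_i$ in a finite preimage of a local manifold.

Second, \cite{G1} defines the manifolds of size $\varrho$ by the inequality $\le\varrho$. We use the strict inequality, as Gourmelon does in the later version~\cite{G2}. The change is necessary. In the Euclidean plane take $f=\operatorname{diag}(1/2,2)$, $P=0$ and $K_1=\{(\varrho,0)\}$, and let $\cA_t$ be the conjugate of $f$ by the rotation of angle $t$. An arc of length at most $\varrho$ from $0$ to $(\varrho,0)$ is a horizontal segment, whereas the stable manifold of $g$ is not horizontal at $0$. So the statement with $\le\varrho$ is false. For compact sets of points at distance $\le\varrho$, Theorem~\ref{t.main} gives the conclusion with any size larger than $\varrho$.
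\end{remark}

\subsection{Statement of the Main Perturbation Proposition}

\begin{definition}
A \emph{local $i$-strong stable manifold} for $f$ is a union $W$ of $p$ disjoint closed $i$-dimensional $C^1$ discs embedded in $W^{i,ss}(P,f)$, each with one point of $\Orb_P$ in its interior, such that $f(W)\subset W$. For $x\in W$, we denote by $\ell_W(x)$ the infimum of the lengths of the paths in $W$ from $x$ to $\Orb_P$. Local strong unstable manifolds are defined with $f^{-1}$.
\end{definition}

We use the strong stable manifold theorem (\cite[\S5]{HPS}, \cite[Theorem~6.2.8]{KH}) in the following form. Assume that $Df^p(P)$ has an $i$-strong stable direction.
\begin{itemize}
\item[(a)] Local $i$-strong stable manifolds exist and are tangent to the $i$-strong stable directions along $\Orb_P$. If $W$ is one of them, the interiors of the sets $f^{-m}(W)$ increase to $W^{i,ss}(P,f)$. Near $\Orb_P$, the set $W$ is contained in every local strong stable manifold of larger dimension.
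\item[(b)] Let $W\subset M$ be a union of $p$ disjoint embedded closed $C^1$ discs of dimension $i$, each with one point of $\Orb_P$ in its interior and tangent there to the $i$-strong stable direction. If $f(W)\subset W$ and every forward orbit in $W$ converges to $\Orb_P$, then $W$ is a local $i$-strong stable manifold.
\end{itemize}
Item (b) is the uniqueness part of the theorem: the orbits in $W$ converge at the exponential rate that characterizes $W^{i,ss}(P,f)$.

\begin{proposition}[Main perturbation proposition]\label{p.main}
Let $f$, $P$, $\cA_t$, $I$, $J$, $\delta$ and $U$ be as in Theorem~\ref{t.main}, and let $\eta>0$. Choose a local $i$-strong stable manifold $W_i^+$ for each $i\in I$, and a local $j$-strong unstable manifold $W_j^-$ for each $j\in J$. Then $f$ has a $\delta$-perturbation $g$ that satisfies items (1) and (2) of Theorem~\ref{t.main} and has the following property. For each $W=W_i^+$ (resp.\ $W=W_j^-$) there is a local strong stable (resp.\ unstable) manifold $W'$ for $g$, of the same dimension, such that
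$$W'\setminus U=W\setminus U\qquad\text{and}\qquad \ell_{W'}\le\ell_W+\eta\ \text{ on }W\setminus U.$$
\end{proposition}

\subsection{Structure of the paper}

Section~\ref{s.theorem} deduces Theorem~\ref{t.main} from Proposition~\ref{p.main} by compactness. Section~\ref{s.proposition} proves the proposition, and Section~\ref{s.remarks} comments on the scope of the method. ``For small $r$'' means for all $r$ in some interval $(0,r_0)$.

\section{Proof of the Isotopic Franks' lemma}\label{s.theorem}

Shrink $U$ so that it meets none of the sets $K_i$, $L_j$. Fix $i\in I$ and a local $i$-strong stable manifold $W$ for $f$, and put $W_m=f^{-m}(W)$. The sets
$$\{x\in\Int W_m:\ \ell_{W_m}(x)<\varrho-1/m\},\qquad m\ge1,$$
are open in $W^{i,ss}(P,f)$ and increase with $m$. They cover $W^{i,ss}_\varrho(P,f)$, because by (a) every path in $W^{i,ss}(P,f)$ lies in some $\Int W_m$. Hence they contain $K_i$ for large $m$. The same holds for each $L_j$, with $f^{-1}$ in place of $f$.

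Take one $m$ that suits all $i$ and $j$, and apply Proposition~\ref{p.main} to the corresponding local manifolds, with $\eta=1/m$. Every $x\in K_i$ then lies in a local $i$-strong stable manifold $W'$ for $g$, with $\ell_{W'}(x)<\varrho$. Thus $K_i\subset W^{i,ss}_\varrho(P,g)$, and likewise $L_j\subset W^{j,uu}_\varrho(P,g)$. \qed

\section{Proof of Proposition~\ref{p.main}}\label{s.proposition}

\noindent\emph{Idea of the proof.}
Take a chart in which the local strong manifolds of $f$ are linear. As $|y|$ decreases from $r$ to $r^2$, we let a time $\tau(y)$ run from $0$ to $1$. The new $i$-strong stable manifold will be the set of points $y$ that lie in the $i$-strong stable direction of $\cA_{\tau(y)}$. For small $r$, the time is almost constant along orbit segments of bounded length. So $g$ behaves near $y$ like $\cA_{\tau(y)}$, which both bounds the size of the perturbation and shows that $g$ contracts that set.

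\subsection{Factorization of the path}

The tuples that have strong stable directions of all dimensions $i\in I$ and strong unstable directions of all dimensions $j\in J$ form an open set. We may therefore replace the path by a nearby $C^\infty$ path in this set, with the same endpoints and still of radius $R<\delta$. The sets $I$ and $J$ are kept as they are.

Let $V$ be the disjoint union of the Euclidean spaces $T_QM$, $Q\in\Orb_P$, and let $V_r=\{y\in V:|y|<r\}$. We view $\cA_t$ as a single map $A_t\colon V\to V$, which permutes the fibres cyclically. Let $E_t^i\subset V$ be the union of the $i$-strong stable directions of $A_t^p$ in the $p$ fibres, and $F_t^j$ the union of its $j$-strong unstable directions. These sets are invariant by $A_t$.

Cut the ordered list of eigenvalues of $A_t^p$ after the ranks $i\in I$ and $d-j$, $j\in J$. The moduli have a gap at each cut for all $t$, so the spectral subspaces of the resulting blocks depend smoothly on $t$. Vector bundles over $[0,1]$ are trivial. Hence each fibre of $V$ has a basis $e_1(t),\dots,e_d(t)$, smooth in $t$, whose first $i$ vectors span $E_t^i$ and whose last $j$ vectors span $F_t^j$, for all $i\in I$ and $j\in J$.

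Let $\Phi_t$ be the linear map of each fibre that sends $e_k(t)$ to $e_k(0)$ for all $k$, and let $\Psi_t=A_0^{-1}\Phi_tA_t$. These are two smooth paths of automorphisms of the fibres, with $\Phi_0=\Psi_0=\Id$ and
\begin{equation}\label{e.factor}
A_t=\Phi_t^{-1}A_0\Psi_t,\qquad
\Phi_tE_t^i=\Psi_tE_t^i=E_0^i,\qquad
\Phi_tF_t^j=\Psi_tF_t^j=F_0^j.
\end{equation}

\subsection{Definition of a local linear structure}

\begin{lemma}\label{l.chart}
There is a $C^1$ chart $\varphi$ from a neighbourhood of the zero section of $V$ to a neighbourhood of $\Orb_P$, sending $0\in T_QM$ to $Q$ with derivative the identity, in which $W_i^+$ coincides with $E_0^i$ and $W_j^-$ with $F_0^j$ near $\Orb_P$, for all $i\in I$ and $j\in J$.
\end{lemma}

\begin{proof}
Work near one point $Q$, in the coordinates $x_1,\dots,x_d$ given by $\exp_Q$ and the basis $(e_k(0))$. Each $W_i^+$ is locally the graph of a $C^1$ map of $x_1,\dots,x_i$ whose derivative vanishes at $0$. Given $k$, let $i(k)$ be the largest element of $I$ less than $k$, and let $w_k(x)$ be the $k$-th coordinate of the point of $W^+_{i(k)}$ above $(x_1,\dots,x_{i(k)})$. If there is no such element, put $w_k=0$.

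The map $x\mapsto(x_k-w_k(x))_{1\le k\le d}$ is tangent to the identity at $0$. It sends $W_i^+$ into $E_0^i$, because $W_i^+\subset W^+_{i(k)}$ near $0$ for all $k>i$. By equality of dimensions, its local inverse $\sigma^+$ sends $E_0^i$ onto $W_i^+$ near $0$, for every $i\in I$. Reversing the order of the coordinates, we get in the same way a map $\sigma^-$, tangent to the identity, that sends each $F_0^j$ onto $W_j^-$ near $0$.

Write $y=y^++y^0+y^-$, where $y^+$ carries the first $\max I$ coordinates and $y^-$ the last $\max J$ ones (with $\max\emptyset=0$). The map
$$\varphi(y)=\sigma^+(y^+)+y^0+\sigma^-(y^-)$$
is tangent to the identity. It equals $\sigma^+$ on each $E_0^i$ and $\sigma^-$ on each $F_0^j$.
\end{proof}

From now on we use $\varphi$ to identify $V_{\rho_0}$, for some small $\rho_0$, with a neighbourhood of $\Orb_P$ contained in $U$, on which the conclusions of the lemma hold. In this chart, $f$ is a $C^1$ map whose derivative along the zero section is $A_0$.

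\subsection{Slow diffeomorphisms}

Fix a smooth function $\theta\colon\RR\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<r<1$, define on $V$
$$\tau(y)=\theta\Bigl(\frac{\log|y|}{\log r}\Bigr),\qquad\tau(0)=1.$$
This function is smooth. It vanishes outside $V_r$ and equals $1$ on $V_{r^2}$. The number $\epsilon_r=\max|\theta'|/|\log r|$ tends to $0$ with $r$, and for nonzero $y,z\in V$ we have
\begin{equation}\label{e.slow}
|y|\,\|D\tau(y)\|\le\epsilon_r,\qquad
|\tau(z)-\tau(y)|\le\epsilon_r\Bigl|\log\frac{|z|}{|y|}\Bigr|.
\end{equation}
Put
$$\Phi(y)=\Phi_{\tau(y)}\,y,\qquad\Psi(y)=\Psi_{\tau(y)}\,y.$$
The dependence of $\tau$, $\Phi$ and $\Psi$ on $r$ is left out of the notation.

\begin{lemma}\label{l.slow}
For small $r$, the map $\Phi$ is a diffeomorphism of $V$ that preserves $V_r$ and is the identity outside $V_r$. Moreover $\|D\Phi(y)-\Phi_{\tau(y)}\|\le C\epsilon_r$ for all $y$, with $C$ independent of $r$. The same holds for $\Psi$.
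\end{lemma}

\begin{proof}
We have $D\Phi(y)v=\Phi_{\tau(y)}v+(D\tau(y)v)\,\dot\Phi_{\tau(y)}y$, so the estimate follows from~\eqref{e.slow}. The maps $\Phi_t^{-1}$ are uniformly bounded, hence $\Phi$ is a local diffeomorphism for small $r$. It is the identity outside $V_r$, so it is proper. It is therefore a covering of each fibre, and thus a diffeomorphism. Being a bijection that fixes the complement of $V_r$, it preserves $V_r$.
\end{proof}

\subsection{The perturbation and its size}

For small $r$, extend $\Phi$ and $\Psi$ by the identity to diffeomorphisms of $M$, and let
$$g=\Phi^{-1}\circ f\circ\Psi,\qquad\text{so that}\qquad g^{-1}=\Psi^{-1}\circ f^{-1}\circ\Phi.$$
Replacing $f$ and $A_t$ by their inverses, and exchanging $\Phi$ with $\Psi$, preserves~\eqref{e.factor} and replaces $g$ by $g^{-1}$. So whatever we prove for $g$ and the stable objects also holds for $g^{-1}$ and the unstable ones.

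We have $g^{\pm1}=f^{\pm1}$ on $\Orb_P$ and outside the set
$$S_r=V_r\cup f(V_r)\cup f^{-1}(V_r),$$
which shrinks to $\Orb_P$ as $r\to0$. The derivative of $g$ along $\Orb_P$ is $\Phi_1^{-1}A_0\Psi_1=A_1$. This gives items (1) and (2) for small $r$.

In the next lemma, $o(1)$ is a quantity that tends to $0$ when $r$ and $|y|$ both tend to $0$, no relation between them being assumed, and $o(|y|)=o(1)\,|y|$.

\begin{lemma}\label{l.frozen}
We have $Dg(y)=A_{\tau(y)}+o(1)$. For each fixed $n\ge1$, we have $g^n(y)=A_{\tau(y)}^n\,y+o(|y|)$.
\end{lemma}

\begin{proof}
Let $y\neq0$, $t=\tau(y)$ and $z=g(y)$. By definition of $g$,
$$\Phi_{\tau(z)}\,z=f(\Psi_ty)=A_0\Psi_ty+o(|y|).$$
Hence $|z|/|y|$ is bounded away from $0$ and $\infty$, and~\eqref{e.slow} gives $\tau(z)=t+o(1)$. It follows that $z=\Phi_t^{-1}A_0\Psi_ty+o(|y|)=A_ty+o(|y|)$. By Lemma~\ref{l.slow} and the continuity of $Df$,
$$Dg(y)=D\Phi(z)^{-1}\,Df(\Psi(y))\,D\Psi(y)=\Phi_t^{-1}A_0\Psi_t+o(1)=A_t+o(1).$$
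Finally, if the estimate holds for $g^n$, then
$$g^{n+1}(y)=A^n_{\tau(z)}\,z+o(|z|)=A_t^{n+1}y+o(|y|).\qedhere$$
\end{proof}

We deduce that $\limsup_{r\to0}\dist(f,g)\le R$. Indeed, let $r_k\to0$, let $g_k$ and $\tau_k$ be the corresponding maps, and let $v_k$ be unit vectors based at points $y_k$ with $Dg_k\,v_k\ne Df\,v_k$. Then $y_k$ lies in the closure of $S_{r_k}$. Along a subsequence, $v_k$ tends to a unit vector $v$ based on $\Orb_P$, and $\tau_k(y_k)$ tends to some $t$. By Lemma~\ref{l.frozen}, $Dg_k\,v_k\to A_tv$ in $TM$, while $Df\,v_k\to A_0v$. The distance between these limits is at most $|A_tv-A_0v|\le R$. The inverses are treated symmetrically. Thus $g$ is a $\delta$-perturbation of $f$ for small $r$.

\subsection{The invariant manifolds}

By symmetry, and since $I$ and $J$ are finite, it is enough to consider one manifold $W=W_i^+$ and to show that
$$W'=\Phi^{-1}(W)$$
has the required properties for small $r$.

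\medskip\noindent\emph{Invariance.}
Outside $V_r$, both $\Phi^{-1}(W)$ and $\Psi^{-1}(W)$ coincide with $W$. In particular $W'\setminus U=W\setminus U$. Inside $V_{\rho_0}$, which $\Phi$ and $\Psi$ preserve, $W$ coincides with $E_0^i$. So for $y\in V_{\rho_0}$, \eqref{e.factor} gives
\begin{equation}\label{e.key}
\Phi(y)\in W\iff y\in E^i_{\tau(y)}\iff\Psi(y)\in W.
\end{equation}
Therefore $W'=\Psi^{-1}(W)$ as well, and
$$g(W')=\Phi^{-1}\bigl(f(W)\bigr)\subset\Phi^{-1}(W)=W'.$$

\medskip\noindent\emph{Contraction.}
For each $t$ there is $n\geq 1$ such that $A_t^n$ has norm less than $1/4$ on $E_t^i$. This inequality persists for nearby $t$ and for the multiples of $n$. By compactness of $[0,1]$, one integer $N$ works for all $t$. By Lemma~\ref{l.frozen}, there is $0<\rho<\rho_0$ such that $|g^N(y)-A^N_{\tau(y)}y|\le|y|/4$ whenever $r<\rho$ and $|y|<\rho$. Together with~\eqref{e.key}, this gives
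$$|g^N(y)|\le|y|/2\qquad\text{for all }y\in W'\cap V_\rho.$$
As $W'$ is invariant, this inequality can be iterated. So the forward $g$-orbit of every point of $W'\cap V_\rho$ converges to $\Orb_P$.

Now take $r$ so small that $S_r\subset V_\rho$. A point of $W'\setminus V_\rho$ belongs to $W$, and its $g$-orbit agrees with its $f$-orbit until the latter enters $V_\rho$, which it eventually does. Hence all forward $g$-orbits in $W'$ converge to $\Orb_P$.

The set $W'$ is the image of $W$ by a diffeomorphism that fixes $\Orb_P$ pointwise. By~\eqref{e.key}, it coincides near $\Orb_P$ with $E_1^i$, the $i$-strong stable direction of $g$. By (b), it is a local $i$-strong stable manifold for $g$.

\medskip\noindent\emph{Lengths.}
Take a path in $W$ from a point $x\notin U$ to $\Orb_P$, and stop it at the first point $z$ of the closure of $V_r$ that it meets. This initial part lies in $W'$. We have $z\in E_0^i$, $|z|=r$ and $\Phi(z)=z$. Continue the path by the image under $\Phi^{-1}$ of the segment from $z$ to $0$, which also lies in $W'$. By Lemma~\ref{l.slow}, $D\Phi^{-1}$ is bounded independently of $r$. So the added part has length at most $C'r$, with $C'$ independent of $r$ and $x$. Thus $\ell_{W'}(x)\le\ell_W(x)+\eta$ as soon as $C'r\le\eta$.

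This proves Proposition~\ref{p.main}, and with it Theorem~\ref{t.main}. \qed

\section{Further remarks}\label{s.remarks}

If $f$ is of class $C^k$, $1\le k\le\infty$, then so are its strong manifolds and the chart of Lemma~\ref{l.chart}. Since $\Phi$ and $\Psi$ are smooth in this chart, $g$ is of class $C^k$ too.

The distance from $f$ to $g$ is controlled only in the $C^1$-topology. We therefore do not recover the $C^k$ pasting proposition of~\cite{G1,G2}, which has its own interest but is not needed for Theorem~\ref{t.main}. Also, $\Phi$ and $\Psi$ do not preserve volume in general, so the argument does not replace that of~\cite{BCF} in the conservative setting.

\end{document}
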